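\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\alf}{\mathscr{A}}
\newcommand{\lang}{\mathcal{B}}
\newcommand{\Ms}{\mathcal{M}_\sigma}
\newcommand{\dbar}{\bar d}
\newcommand{\dbarm}{\bar d_{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title[On inner approximation and periodic measures]{On inner approximation, periodic measures and piecewise monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

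\begin{document}

\begin{abstract}
Hofbauer and Raith asked whether periodic measures are dense among the invariant measures of every transitive piecewise monotone interval map with positive entropy, and proved this for maps with two branches. We show that the answer is negative for a topologically exact map with three affine branches of equal slope. We also show that only finitely many ergodic measures can be missed: a map with $N$ branches has at most $2N$ ergodic measures that are not limits of periodic ones, and the linear order of this bound is optimal. For exact expanding maps, approximation from the inside by sofic shifts in Ornstein's $\dbar$ metric then gives entropy density away from these finitely many measures. Our examples also disprove Buzzi's conjecture that H\"older potentials on the coding spaces of transitive piecewise monotone maps with positive entropy have only equilibrium states of positive entropy. They further show that a piecewise affine, exact, expanding map need not satisfy a large deviation principle.
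\end{abstract}
\maketitle

A piecewise monotone map $T$ of the interval, continuous or not, is coded by a shift space $X_T$. We approximate $X_T$ from the inside by sofic shifts and ask which invariant measures are reached in this way. The basic case is approximation by periodic orbits. Hofbauer and Raith \cite{HR} proved in 1998 that if $T$ is transitive, has positive entropy and has two branches, then each invariant measure is a weak$^*$ limit of periodic measures. They asked whether the restriction on the number of branches can be dropped.

We show that it cannot. Call an ergodic measure \emph{exceptional} if it is not a limit of periodic measures. For every $\eps>0$ we construct a topologically exact map with three increasing affine branches of the same slope $\beta>1$ with the following property. No periodic orbit spends more than a fraction $\eps$ of its time in the middle branch, yet some ergodic measure gives that branch mass at least $1-\eps$ (Theorem \ref{thm:three}). By the theorem of Hofbauer and Raith, three is the least possible number of branches.

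We also bound the extent of the failure. An arbitrary piecewise monotone map with $N$ branches has at most $2N$ exceptional measures (Theorem \ref{thm:finite}), and exact expanding maps can have $N/2-2$ of them (Example \ref{ex:many}). If the map is exact and expanding, then every invariant measure with no exceptional atom in its ergodic decomposition is a limit of periodic measures. It is also a limit of ergodic measures with converging entropies (Theorem \ref{thm:density}).

Earlier results on this problem are positive and concern special classes of maps. Density of periodic measures is known for continuous maps \cite{Blokh,H88}, for monotone mod one transformations \cite{H87}, for maps with two branches \cite{HR}, and for classes of generalised mod one transformations \cite{SY}. We know of no earlier counterexample, and of no earlier bound on the number of exceptional measures of a general map.

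The examples settle two related questions. Buzzi \cite{Buzzi04} proved that on the coding space of a continuous transitive piecewise monotone map, every equilibrium state of a H\"older potential has positive entropy. He conjectured that, for maps with positive topological entropy, continuity is not needed; Climenhaga and Cyr \cite{CC} discuss this conjecture and obtain partial results. Our map with three branches refutes it, with a potential that depends on one coordinate (Theorem \ref{thm:phase}). Next, Chung and Yamamoto \cite{CY} established the level-2 large deviation principle for the measure of maximal entropy, assuming irreducibility and density of periodic measures among ergodic ones. We give an exact map with six branches of constant slope for which this principle fails for every rate function (Theorem \ref{thm:ldp}).

Section \ref{sec:density} uses the scheme of Konieczny, Kupsa and Kwietniak \cite{KKK}. If the orbits of a shift space can be matched with orbits of sofic shifts up to a small density of errors, then the simplices of invariant measures are close, and their properties pass to the limit. In \cite{KKK} the approximation is uniform over the whole shift space, and it covers $\beta$-shifts and mixing $S$-gap shifts. No such uniform approximation exists for general piecewise monotone maps (Remark \ref{rem:notapproach}), so we apply the scheme one measure at a time. The errors are changes of letters, measured by $\dbar$ as in \cite{KKK}. Errors of small density also appear in Sections \ref{sec:finite} and \ref{sec:three}, where they are deletions. In the counterexample, two sequences of periodic words with summable errors stay apart in the limit, and only one of them is followed by true periodic orbits.

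Several other ingredients are borrowed. The graphs in Section \ref{sec:finite} are a form of Hofbauer's Markov diagram \cite{H79}, written in terms of words as in \cite{Buzzi05}. The count of exceptional measures is in the spirit of the bounds for shifts of linear complexity \cite{Bosh,CK}. The interval exchange in Section \ref{sec:three} comes from a loop of Rauzy induction and is a variant of Keane's example \cite{Keane77}. We insert intervals along one of its orbits in the manner of Denjoy. Pires \cite{Pires} used such an insertion, with geometrically decreasing lengths, to produce piecewise affine contractions.

Section \ref{sec:def} fixes the notation. Sections \ref{sec:finite} and \ref{sec:density} contain the positive results. In Section \ref{sec:blow} we turn interval exchanges into expanding maps, and in Section \ref{sec:three} we build the map with three branches. The applications to equilibrium states and large deviations are in Section \ref{sec:appl}.

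\section{Definitions}\label{sec:def}

\subsection{Shift spaces and measures}
Shift spaces are one-sided and have a finite alphabet. We write $\sigma$ for the shift, $\lang(X)$ for the language of $X$, $[w]$ for the cylinder of a word $w$, and $x_{[i,j)}=x_i\ldots x_{j-1}$. The symbol $|\cdot|$ denotes the length of a word or of an interval.

Let $\Ms(X)$ be the simplex of invariant probability measures, and let $\dist$ be a convex metric for the weak$^*$ topology on all probability measures on $X$. The entropy $h$ is upper semicontinuous on $\Ms(X)$, and $h(\nu)$ is the integral of $h$ over the ergodic decomposition of $\nu$. Put $E_n(x)=\frac1n\sum_{i<n}\delta_{\sigma^ix}$. A point $x$ is \emph{generic} for $\mu$ if $E_n(x)\to\mu$.

A \emph{periodic measure} is the invariant probability measure on one periodic orbit. An ergodic $\mu\in\Ms(X)$ is \emph{exceptional} if it lies outside the closure of the periodic measures of $X$. Ergodic measures are extreme points of $\Ms(X)$. Hence, by Milman's converse to the Krein--Milman theorem, an exceptional measure also lies outside the closed convex hull of the periodic measures.

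\subsection{The distances $\dbar$ and $\dbarm$}
For sequences $x,y$, let $\dbar(x,y)$ be the upper density of $\{i:x_i\ne y_i\}$. For invariant measures, $\dbarm(\mu,\nu)$ is the least mass that a joining of $\mu$ and $\nu$ gives to $\{x_0\neq y_0\}$. We use three facts.
\begin{enumerate}[(F1)]
\item If $x$ is generic for $\mu$ and $y$ belongs to a shift space $Y$, then $\dbarm(\mu,\nu)\le\dbar(x,y)$ for some $\nu\in\Ms(Y)$. Indeed, any limit of the empirical measures of $(x,y)$ is a suitable joining.
\item Convergence in $\dbarm$ implies weak$^*$ convergence and convergence of entropies.
\item If $Y$ is a transitive sofic shift, then periodic measures are dense in $\Ms(Y)$. Moreover, ergodic measures are \emph{entropy-dense}: every $\nu\in\Ms(Y)$ is a limit of ergodic $\nu_n\in\Ms(Y)$ with $h(\nu_n)\to h(\nu)$.
\end{enumerate}
See \cite[Sections 2 and 4]{KKK}, and \cite{Sigmund} for periodic measures.

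\subsection{Piecewise monotone maps}
Let $I=[0,1)$. A map $T\colon I\to I$ is \emph{piecewise monotone with $N$ branches} if it is continuous and strictly monotone on each of $N$ disjoint open intervals $Z(a)$, $a\in\alf$, which cover all but finitely many points of $I$. For a word $w=w_0\ldots w_{n-1}$ put
\[
Z(w)=\bigcap_{i<n}T^{-i}Z(w_i),\qquad F(w)=T^nZ(w).
\]
For the empty word both sets are $(0,1)$. The nonempty sets $Z(w)$ with $|w|=n$ are disjoint open intervals covering all but finitely many points, and $T^n$ is continuous and strictly monotone on each. The \emph{coding space} $X_T$ is the shift space with language $\{w:Z(w)\neq\emptyset\}$. We have
\begin{equation}\label{eq:follower}
F(uw)=T^{|w|}\bigl(F(u)\cap Z(w)\bigr)\subseteq F(w).
\end{equation}

The map $T$ is (topologically) \emph{exact} if every nondegenerate interval $U$ satisfies $T^nU=I$ for some $n$, and hence for all large $n$. Exact maps are transitive, and their coding spaces are topologically mixing.

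The map $T$ is \emph{expanding} if there is $\lambda>1$ with $|Tx-Ty|\ge\lambda|x-y|$ whenever $x,y$ lie in the same $Z(a)$. Then $|Z(w)|\le\lambda^{-|w|}$, so $X_T$ has entropy at least $\log\lambda$. Also, $\{\pi(x)\}=\bigcap_n\overline{Z(x_{[0,n)})}$ defines a H\"older map $\pi\colon X_T\to[0,1]$. It is at most two-to-one, and outside a countable set it is injective and satisfies $\pi\sigma=T\pi$.

\subsection{Interval exchanges}
An \emph{interval exchange} is a bijection $S$ of a half-open interval that is a translation on each member of a finite partition into intervals $I_a=[l_a,r_a)$. We call the points $l_a$ its \emph{endpoints}. The number of itineraries of length $n$ grows at most linearly in $n$.

\section{Finiteness of the set of exceptional measures}\label{sec:finite}

In this section $T$ is any piecewise monotone map with $N$ branches, and $X=X_T$. Fix $a\in\alf$. Among the words $w\in\lang(X)$ of length $n$ that begin with $a$, take the one for which $Z(w)$ is leftmost. As $n$ varies, these words are the prefixes of a single point of $X$. The rightmost words give another point. Let $\mathcal K$ be the set of the at most $2N$ points obtained in this way. Their prefixes are called \emph{boundary words}. In particular, each letter is a boundary word.

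\begin{thm}\label{thm:finite}
Every exceptional measure $\mu$ of $X$ satisfies
\[
\lim_{n\to\infty}\ \min_{\kappa\in\mathcal K}\dist(E_n(\kappa),\mu)=0.
\]
Consequently, $X$ has at most $2N$ exceptional measures.
\end{thm}

The reason is that the words containing no boundary word of length $n$ can be read in a graph with only about $2Nn$ vertices, all of whose cycles give periodic points of $X$. The next two lemmas construct this graph.

\begin{lem}\label{lem:boundary}
If $a\in\alf$ and $aw\in\lang(X)$ is not a boundary word, then $F(aw)=F(w)$.
\end{lem}
\begin{proof}
The closure of $Z(aw)$ lies in $Z(a)$. So the closure of the nonempty interval $TZ(aw)=F(a)\cap Z(w)$ lies in the open interval $F(a)$. As $Z(w)$ is an interval, this forces $Z(w)\subseteq F(a)$. Now apply \eqref{eq:follower}.
\end{proof}

Fix $k\geq1$. Let $V_k$ consist of all boundary words and all words of $\lang(X)$ of length at most $k$, including the empty word. For $w\in\lang(X)$, let $s(w)$ be the longest suffix of $w$ that belongs to $V_k$. The graph $G_k$ has vertex set $V_k$. It has an edge labelled $a$ from $u$ to $s(ua)$ whenever $ua\in\lang(X)$.

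\begin{lem}\label{lem:graph}
A path labelled $w$ starts at the vertex $u$ if and only if $uw\in\lang(X)$, and it then ends at $s(uw)$. If $v$ labels a closed path, then $v^\infty\in X$, and the last $k$ letters of the vertices of this path list the blocks of length $k$ in one period of $v^\infty$.
\end{lem}
\begin{proof}
Repeated use of Lemma \ref{lem:boundary} gives $F(w)=F(s(w))$. By \eqref{eq:follower}, we have $wa\in\lang(X)$ if and only if $s(w)a\in\lang(X)$. Since $V_k$ is closed under taking prefixes, $s(wa)=s(s(w)a)$. The first assertion follows by induction on $|w|$.

If $v$ labels a closed path at $u$, then $uv^j\in\lang(X)$ for all $j$, so $v^\infty\in X$. The vertex reached after a prefix $v'$ of $v$ equals $s(uv^kv')$. This is a suffix of $uv^kv'$ of length at least $k$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\mu$ be ergodic. Suppose that there are $\eta>0$ and an infinite set $\mathcal N$ such that $\dist(E_n(\kappa),\mu)\ge\eta$ for all $n\in\mathcal N$ and $\kappa\in\mathcal K$. We show that $\mu$ is not exceptional.

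Take a point $x$ generic for $\mu$, and fix integers $k\ge1$ and $L>2N$. For continuous $f$ we have $\sum_{i<j}f(\sigma^ix)=j\int f\,d\mu+o(n)$ uniformly in $j\le(L+1)n$. Therefore
\[
\max_{0\le i\le Ln}\dist(E_n(\sigma^ix),\mu)\to0 .
\]
If two points share their first $n$ letters, their measures $E_n$ are within $o(1)$ of each other. Thus for large $n\in\mathcal N$ the word $x_{[0,Ln)}$ contains no boundary word of length $n$.

Take such an $n>k$, and read $x_{[0,Ln)}$ in $G_k$ starting from the empty word. By Lemma \ref{lem:graph}, the path visits only vertices of length less than $n$. There are at most $K=2Nn+(N+1)^k$ of these. By erasing loops successively, we split the edges of the path, counted with multiplicity, into closed paths and a path with fewer than $K$ edges.

Let $v_1,\ldots,v_r$ be the labels of the closed paths, and let $\nu_i$ be the periodic measure of $v_i^\infty\in X$. For $t\geq k$, the $t$-th edge of the original path ends at a vertex whose last $k$ letters are $x_{[t-k,t)}$. By Lemma \ref{lem:graph}, for each word $w$ of length $k$ the number $\sum_i|v_i|\nu_i[w]$ is at most the number of occurrences of $w$ in $x_{[0,Ln)}$. Also $\sum_i|v_i|\ge Ln-K$. So the convex combination $\nu=\sum_i|v_i|\nu_i/\sum_i|v_i|$ satisfies
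\[
\nu[w]\le\frac{\mu[w]}{1-2N/L}+o(1)\qquad(|w|=k)
\]
as $n\to\infty$ in $\mathcal N$. Both $\nu$ and $\mu$ are probability measures, and $k$ and $L$ are arbitrary. Hence $\mu$ lies in the closed convex hull of the periodic measures, and it is not exceptional.

For the second assertion, suppose that there are $2N+1$ exceptional measures, with mutual distances greater than $2\rho>0$. For large $n$, each is within $\rho$ of one of the at most $2N$ measures $E_n(\kappa)$. This is impossible.
\end{proof}

\begin{cor}\label{cor:isolated}
Each exceptional measure is an isolated point of the set of ergodic measures of $X$.
\end{cor}
\begin{proof}
The complement of the closure of the periodic measures is open and contains finitely many ergodic measures.
\end{proof}

\section{Inner $\dbar$-approximation and entropy density}\label{sec:density}

In this section $T$ is exact and expanding, has $N$ branches, and $X=X_T$.

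\begin{thm}\label{thm:density}
Suppose that the ergodic decomposition of $\nu\in\Ms(X)$ has no atom at any of the at most $2N$ exceptional measures. Then $\nu$ is a limit of periodic measures. It is also a limit of ergodic measures $\nu_n$ with $h(\nu_n)\to h(\nu)$.
\end{thm}

For maps with no exceptional measures, an approximation of this kind underlies \cite{CY}. We first single out the measures that we can approximate in $\dbarm$.

\begin{defn}
An ergodic $\mu\in\Ms(X)$ is \emph{wide} if, for some $\delta>0$, its extension $\hat\mu$ to two-sided sequences gives positive mass to
\[
W_\delta=\{x:|F(x_{[-m,0)})|\ge\delta\text{ for all }m\geq1\}.
\]
\end{defn}

The part of the next lemma that concerns entropy goes back to Hofbauer \cite{H79}.

\begin{lem}\label{lem:wide}
Periodic measures and ergodic measures with positive entropy are wide.
\end{lem}
\begin{proof}
Let $v^\infty\in X$ and $u=vv$. The map $g=T^{|u|}$ is increasing and expanding on $Z(u)$, and it extends continuously to the closure. Since $gZ(u^{j+1})\subseteq Z(u^j)$, the extension fixes $\pi(u^\infty)$. Hence $gZ(u)\supseteq Z(u)$, and \eqref{eq:follower} gives $F(u^j)\supseteq Z(u)$ for all $j$. So the periodic measure of $v^\infty$ is wide.

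Now let $\mu$ be ergodic and not wide. Then $|F(x_{[-m,0)})|\to0$ almost surely. By Lemma \ref{lem:boundary}, almost surely $x_{[-m,0)}$ is a boundary word for infinitely many $m$.

Fix $0<\eps<1/8$. Call a time $t$ good if a boundary word with length in $[1/\eps,R]$ ends at $t$, where $R$ is so large that this has probability greater than $1-\eps$. For large $n$, with probability at least $1/2$, all but $2\eps n$ of the times $1,\dots,n$ are good. Cut such a word $x_{[0,n)}$ from right to left. At a good time $t\ge R$ remove a boundary word as above, and at any other time remove one letter. For large $n$ this writes the word as a concatenation of at most $4\eps n$ boundary words.

There are at most $(2N)^{4\eps n}\sum_{p\le4\eps n}\binom np$ such concatenations of length $n$. The exponential growth rate of this number tends to $0$ with $\eps$. So $h(\mu)=0$ by the Shannon--McMillan theorem.
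\end{proof}

\begin{lem}\label{lem:growth}
There is $\delta_0>0$ such that for each $\delta>0$ there is $M$ with the following property. If $U\subseteq I$ is an open interval with $|U|\ge\delta$ and $r\ge M$, then $|T^r(U\cap Z(v))|\ge\delta_0$ for some word $v$ of length $r$.
\end{lem}
\begin{proof}
Choose $m$ with $\lambda^m\ge4$, and let $\rho$ be the least length of a nonempty $Z(v)$ with $|v|=m$. An interval of length at most $\rho/2$ meets at most two of these sets. Hence for every interval $U$ some $v$ of length $m$ gives $|T^m(U\cap Z(v))|\ge\min(2|U|,\rho)$. Iterate this. In each of the fewer than $m$ remaining steps, the longest piece loses at most a factor $N$. Thus $\delta_0=\rho N^{-m}$ works.
\end{proof}

\begin{prop}\label{prop:inner}
There are transitive sofic shifts $Y_n\subseteq X$, defined for all large $n$, such that $\dbarm(\mu,\Ms(Y_n))\to0$ for every wide measure $\mu$.
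\end{prop}
\begin{proof}
Divide $(0,1)$ into finitely many open \emph{cells} of equal length at most $\delta_0/2$. Every interval of length at least $\delta_0$ contains a cell. For each word $u$ of length $n$, draw an edge labelled $u$ from a cell $U$ to a cell $U'$ if $T^n(U\cap Z(u))\supseteq U'$. The label of every path belongs to $\lang(X)$. For large $n$ each cell has an outgoing edge, by Lemma \ref{lem:growth}. Choose a strongly connected component that no edge leaves. After each edge is subdivided into $n$ edges, this component presents a transitive sofic shift $Y_n\subseteq X$.

Let $\mu$ be wide, with $\hat\mu(W_\delta)>0$. Choose $M_0$ such that $T^{M_0}U=I$ for all cells $U$. Let $M$ be given by Lemma \ref{lem:growth} for $\delta N^{-M_0}$.

Suppose that $U$ is a cell and $|F(w)|\geq\delta$. The intervals $T^{|vw|}(U\cap Z(vw))$ with $|v|=M_0$ cover all but finitely many points of $F(w)$. So one of them has length at least $\delta N^{-M_0}$. Therefore, if $n\ge M_0+|w|+M$, some edge leaving $U$ has a label $vwv'$ with $|v|=M_0$.

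Fix $\eps>0$. By ergodicity, there is $R$ with $\hat\mu(\bigcup_{r<R}\sigma^{-r}W_\delta)>1-\eps$. Let $n>M_0+M+R$. Call $i\geq0$ good for $x$ if $\sigma^tx\in W_\delta$ for some $t$ with
\[
(i+1)n-M-R\le t<(i+1)n-M.
\]
By the ergodic theorem for $\sigma^n$, we can choose $x$ such that $x_0x_1\ldots$ is generic for $\mu$ and the good $i$ have density greater than $1-\eps$.

We build a path in the chosen component one edge at a time. If $i$ is good, the edge with index $i$ is the one found above for $w=x_{[in+M_0,t)}$. Otherwise it is any outgoing edge. The label $y\in Y_n$ of this path satisfies
\[
\dbar(x_0x_1\ldots,y)\le\eps+(M_0+M+R)/n.
\]
Now apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Here ``approximate'' refers to the weak$^*$ topology and to entropy simultaneously. By Theorem \ref{thm:finite}, the ergodic decomposition of $\nu$ is carried by the ergodic measures that are not exceptional. Partition these into finitely many Borel sets on which both $\dist$ and $h$ vary little. This approximates $\nu$ by a finite convex combination $\sum\alpha_i\mu_i$ of ergodic measures that are not exceptional. Replace each $\mu_i$ of zero entropy by a nearby periodic measure. By Lemma \ref{lem:wide}, all the $\mu_i$ are now wide.

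By Proposition \ref{prop:inner} and (F2), for large $n$ each $\mu_i$ is approximated by some $\mu_i'\in\Ms(Y_n)$. Thus $\nu$ is approximated by $\sum\alpha_i\mu_i'\in\Ms(Y_n)$, and (F3) gives both assertions.
\end{proof}

\begin{cor}\label{cor:equiv}
For an exact expanding map, the following are equivalent: there is no exceptional measure; ergodic measures are entropy-dense in $\Ms(X)$; ergodic measures are dense in $\Ms(X)$.
\end{cor}
\begin{proof}
The first condition implies the second by Theorem \ref{thm:density}, and the second implies the third. Suppose that an exceptional measure exists. Since $X$ also has periodic measures, the convex set $\Ms(X)$ has no isolated points. By Corollary \ref{cor:isolated}, the ergodic measures are not dense.
\end{proof}

\section{Expanding maps over interval exchanges}\label{sec:blow}

Let $S$ be an exchange of intervals $I_a=[l_a,r_a)$ that partition $I$. Let $\xi>0$ be one of its endpoints, and put $\xi_j=S^{-j}\xi$ for $j\geq0$.

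\begin{defn}
The endpoint $\xi$ is \emph{admissible} if the points $\xi_j$ with $j\ge1$ are dense in $I$ and none of them is an endpoint. The \emph{past} of $\xi$ is the left-infinite word $z=\ldots z_{-2}z_{-1}$ defined by $\xi_j\in I_{z_{-j}}$. We write $Y_z$ for the shift space of the sequences all of whose blocks occur in $z$.
\end{defn}

Assume that $\xi$ is admissible, so that the $\xi_j$ are distinct. Fix $0\le p<q\le1$ such that neither $p$ nor $q$ is one of the points $\xi_j$, $j\ge0$. We will replace each $\xi_j$ by an interval, and send the interval replacing $\xi$ across $[p,q)$.

Infinitely many $\xi_j$ lie in $(p,q)$. So there is a unique $\beta>1$ with
\[
\sum_{j\geq0:\ \xi_j\in(p,q)}\beta^{-j}=\beta .
\]
Consider the probability measure $m=(1-\beta^{-1})\sum_{j\ge0}\beta^{-j}\delta_{\xi_j}$ and its distribution function $H(x)=m([0,x])$. The function $H$ is strictly increasing and right-continuous, and $H(0)=0$. Put
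\[
J_j=[H(\xi_j-),H(\xi_j)),\qquad K=H(I),\qquad \hat I_a=[H(l_a),H(r_a-)).
\]
The set $K$ and the intervals $J_j$ partition $I$. So do $J_0$ and the intervals $\hat I_a$. As $|J_j|=(1-\beta^{-1})\beta^{-j}$, the set $K$ has Lebesgue measure zero. Define $\theta\colon I\to I$ by $\theta(H(x))=x$ and $\theta(J_j)=\{\xi_j\}$. Finally, define
\begin{equation}\label{eq:T}
Ty=\begin{cases}
H(Sl_a)+\beta\,(y-H(l_a)),&y\in\hat I_a,\\
H(p)+\beta\,(y-H(\xi-)),&y\in J_0 .
\end{cases}
\end{equation}
Let $\tilde X$ be the coding space of $T$ in which $\hat I_a$ has the letter $a$ and $J_0$ has a new letter $*$. Part (iv) below says that $\tilde X$ resembles an $S$-gap shift, with suffixes of $z$ in place of runs of zeros.

\begin{prop}\label{prop:blow}
The map $T$ sends $I$ into $I$ and has the following properties.
\begin{enumerate}[(i)]
\item We have $TH=HS$ and $TJ_0=\theta^{-1}[p,q)$. For $j\ge1$ we have $J_j\subseteq\hat I_{z_{-j}}$ and $TJ_j=J_{j-1}$. In particular, $T\theta^{-1}E\supseteq\theta^{-1}SE$ for all $E\subseteq I$.
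\item Every nondegenerate interval has an iterate that contains $J_0$.
\item If $p=S(\xi-)$ and $q=S\xi$, then $T$ is affine on the union of $J_0$ and the two adjacent intervals $\hat I_a$.
\item We have $Y_z\subseteq\tilde X$. Every word of $\tilde X$ is a prefix of a concatenation of words $u*$, where $u$ ranges over the finite, possibly empty, suffixes of $z$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $x\in I_a$. The interval $(l_a,x]$ does not contain $\xi$, and $S$ maps the atoms of $m$ in it onto the atoms in $(Sl_a,Sx]$, multiplying each mass by $\beta$. Hence $H(Sx)-H(Sl_a)=\beta(H(x)-H(l_a))$, which says that $TH=HS$.

For $j\ge1$ the point $\xi_j$ is interior to $I_{z_{-j}}$, so the closure of $J_j$ lies in $\hat I_{z_{-j}}$. Its right endpoint is mapped to that of $J_{j-1}$, and $|J_{j-1}|=\beta|J_j|$. So $TJ_j=J_{j-1}$. The choice of $\beta$ gives $H(q)-H(p)=\beta|J_0|$, whence $TJ_0=[H(p),H(q))=\theta^{-1}[p,q)$. These formulas also show that $TI\subseteq I$.

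(ii) Let $U$ be an open interval. If it contains a point $H(x)$, then it contains $[H(x),H(x')]$ for some $x'>x$. It then contains some $J_j$, and we are done. Otherwise $U$ lies in a single $J_j$, because the right endpoints of these intervals belong to $K$. In that case $TU$ is an open interval of length $\beta|U|$. This second case cannot repeat forever.

(iii) The left limit of $T$ at $H(\xi-)$ is $H(p-)=H(p)$, and $TH(\xi)=H(q)$. So $T$ is continuous at both ends of $J_0$, and all slopes equal $\beta$.

(iv) The interior points of $J_j$ have itineraries that begin with $z_{-j}\ldots z_{-1}*$. This gives $Y_z\subseteq\tilde X$. Preimages of null sets are null, so every nonempty $Z(w)$ contains a point whose orbit avoids $K$. By (i), the itinerary of this point has the stated form.
\end{proof}

By (iv), each ergodic measure $\nu$ on $\tilde X$ satisfies exactly one of the following.
\begin{enumerate}[(a)]
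\item We have $\nu[*]=0$, and $\nu$ is carried by $Y_z$.
\item We have $\nu[*]>0$, and a generic point for $\nu$ is an infinite concatenation of words $u*$, with $u$ a suffix of $z$.
\end{enumerate}
If $p=0$ and $q=1$, then $TJ_0=I$, so $T$ is exact by (ii). This already shows that the bound in Theorem \ref{thm:finite} has the right order.

\begin{exmp}\label{ex:many}
For every $g\ge2$ there is an exact map of constant slope with $2g+2$ branches and at least $g-1$ exceptional measures.

Take an exchange $S$ of $2g$ intervals that satisfies Keane's condition of infinite distinct orbits and has $g$ ergodic probability measures $\mu_1,\dots,\mu_g$; see \cite{Sataev,Fick}. The $\mu_i$ have no atoms. So we can pick a point $\xi$ whose orbit contains no endpoint and whose backward orbit is equidistributed for $\mu_1$. Declare $\xi$ a new endpoint. Keane's condition persists. By \cite{Keane75}, the point $\xi$ is admissible, itineraries separate points, and $Y_z$ is an infinite minimal shift. We regard the $\mu_i$ as distinct measures on $Y_z$, and define $T$ with $p=0$ and $q=1$.

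Let $i\ge2$. Choose a word $w$ and a number $\gamma$ with $\mu_1[w]<\gamma<\mu_i[w]$. There is $R$ such that every suffix $u$ of $z$ contains at most $\gamma|u|+R$ occurrences of $w$. All periodic measures $\nu$ are of type (b), so they satisfy $\nu[w]-R\nu[*]\le\gamma$. This closed condition fails for $\mu_i$, so $\mu_i$ is exceptional.
\end{exmp}

\section{A counterexample with three branches}\label{sec:three}

\begin{thm}\label{thm:three}
For every $0<\eps<1/2$ there is an exact map $T$ with three branches, all affine with the same slope $\beta>1$, that has the following properties. Write $\sC$ for the letter of the middle branch. Then $X_T$ contains a minimal shift space $Y$, with zero entropy and no periodic points, such that
\begin{enumerate}[(1)]
\item $\nu[\sC]\le\eps$ for every ergodic $\nu\in\Ms(X_T)$ that is not carried by $Y$, and in particular for every periodic measure;
\item $\mu[\sC]\ge1-\eps$ for some ergodic $\mu\in\Ms(Y)$.
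\end{enumerate}
Thus $\mu$ is exceptional.
\end{thm}

To save branches we use Proposition \ref{prop:blow}(iii). This forces $\xi$ to be a discontinuity of $S$, so we need an exchange for which we can control the past of a discontinuity.

For $a,b,c,d>0$, let $\sA,\sB,\sC,\sD$ be consecutive half-open intervals of these lengths, starting at $0$. We use the same symbols for their letters. Let $S_{a,b,c,d}$ translate them by
\[
d,\qquad c+d,\qquad d-b,\qquad -(a+b+c),
\]
respectively. Their images appear in the order $\sD,\sA,\sC,\sB$.

\begin{lem}\label{lem:renorm}
Let $t,v\ge1$ be integers and let $a',b',c',d'>0$. Put $g=a'+b'$, $e=a'+c'+d'$, $\ell=e+b'$, and
\begin{equation}\label{eq:lengths}
a=\ell+a',\qquad b=tg+b',\qquad c=ve+c',\qquad d=b+e .
\end{equation}
The first return map of $S=S_{a,b,c,d}$ to $[0,\ell)$ is $S_{a',b',c',d'}$. Until they return, its intervals $\sA',\sB',\sC',\sD'$ have the itineraries
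\[
\sA(\sB\sD)^t\sA\sC^v\sD,\qquad \sA(\sB\sD)^{t+1},\qquad \sA\sC^{v+1}\sD,\qquad \sA\sC^v\sD ,
\]
and their iterates before the return partition the domain of $S$. Moreover,
\begin{equation}\label{eq:B}
S^{2j+1}x=a+(t-j)g+(x-a')\qquad(0\le x<g,\ 0\le j\le t).
\end{equation}
\end{lem}
\begin{proof}
Note that $a=g+e$, so $Sx=a+b+(x-g)$ on $\sA$. On $\sC$ the map $S$ adds $e$. Since $d>b$ we have $S\sB\subseteq\sD$, and on $\sB$ the map $S^2$ subtracts $g$.

First let $x=g+s$ with $0\le s<e$. Then $Sx=a+b+s\in\sC$. If $s<c'$, the orbit visits $\sC$ exactly $v+1$ times, visits $\sD$, and arrives at $s+e-c'$. If $s\ge c'$, it visits $\sC$ exactly $v$ times, visits $\sD$, and arrives at $s-c'$. This proves the claims about $\sC'$ and $\sD'$.

Now let $x<g$. Then $Sx\in\sB$, and the formula in \eqref{eq:B} holds until the orbit re-enters $\sA$. For $x\in\sB'=[a',g)$ this happens at $j=t+1$, at the point $e+(x-a')$, as required. For $x\in\sA'$ it happens at $j=t$, at the point $\ell+x\notin[0,\ell)$. That point equals $g+s$ with $s=c'+d'+x\in[c',e)$. By the first case, it follows $\sA\sC^v\sD$ and arrives at $d'+x$, as required.

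The iterates before the return are disjoint half-open intervals. Counting letters in the four itineraries shows that those inside $\sA,\sB,\sC,\sD$ have total lengths $a,b,c,d$. So they cover the domain.
\end{proof}

We iterate the lemma. Fix $0<\eta<1/6$ and put $\eta_k=2^{-k-1}\eta$ for $k\geq0$. Let $A_0,B_0,C_0,D_0$ be the four letters, write $Q_k=B_kD_k$, and define
\begin{equation}\label{eq:words}
\begin{aligned}
D_{k+1}&=A_kC_k^{v_k}D_k,&\qquad C_{k+1}&=A_kC_k^{v_k+1}D_k,\\
A_{k+1}&=A_kQ_k^{t_k}D_{k+1},& B_{k+1}&=A_kQ_k^{t_k+1}.
\end{aligned}
\end{equation}
At each step we choose first $v_k$ and then $t_k$ so large that
\begin{equation}\label{eq:growth}
|A_kQ_k|\le\eta_kv_k,\qquad |D_{k+1}|\le\eta_kt_k .
\end{equation}
In particular, $|A_kQ_k|\le\eta_k|D_{k+1}|$.

There are positive vectors $(a_k,b_k,c_k,d_k)$, with sum $1$ for $k=0$, such that each is obtained from the next by \eqref{eq:lengths} with parameters $t_k,v_k$. Indeed, finite sequences of this kind exist, and compactness gives an infinite sequence of nonnegative nonzero vectors. In \eqref{eq:lengths}, a nonzero primed vector gives $a>0$, and $a'>0$ gives $a,b,c,d>0$. So all the vectors are positive.

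From now on $S=S_{a_0,b_0,c_0,d_0}$. The exchange $S_k=S_{a_k,b_k,c_k,d_k}$ is a first return map of $S$, and the return itineraries of its four intervals are $A_k,B_k,C_k,D_k$. The iterates of these intervals before the return, which we call the \emph{floors of level $k$}, partition $I$. They have length at most $2^{-k}$, because all return times are at least $2^k$.

Let $f(w)$ be the proportion of the letter $\sC$ in a nonempty word $w$.

\begin{lem}\label{lem:freq}
For all $k\geq0$ we have $f(A_k),f(Q_k)\le2\eta$ and $f(C_k),f(D_{k+1})\ge1-\eta$.
\end{lem}
\begin{proof}
By \eqref{eq:growth}, deleting a proportion at most $\eta_k$ of the letters turns $C_{k+1}$ or $D_{k+1}$ into a power of $C_k$. Both $A_{k+1}$ and $Q_{k+1}$ have the form $A_kQ_k^iD_{k+1}$ with $i\ge t_k$. So deleting a proportion at most $2\eta_k$ turns either into a power of $Q_k$. Now use $f(C_0)=1$, $f(A_0)=f(Q_0)=0$ and $\sum\eta_k=\eta$.
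\end{proof}

Given integers $1\le j_k\le t_k$, define words
\[
P_0=\text{the empty word},\qquad P_{k+1}=A_kQ_k^{j_k}P_k .
\]
By induction, $P_k$ is a proper prefix of $B_k$. Let $z$ be the left-infinite word that has every $P_k$ as a suffix. Theorem \ref{thm:three} needs only the case $j_k=t_k$ of the next two lemmas. The other case is used in Section \ref{sec:appl}.

\begin{lem}\label{lem:past}
If $j_k=t_k$ for all $k$, then the endpoint $\xi=a_0$ is admissible and its past is $z$. If $j_k<t_k$ for all $k$, then some interior point $\xi$ of $\sB$ is admissible once it is declared an endpoint. Its past is $z$ when both parts of $\sB$ are given the letter $\sB$.
\end{lem}
\begin{proof}
Let $\sB^{(k)}=[a_k,a_k+b_k)$. By \eqref{eq:B}, the map $S_k^{2j_k+1}$ translates $\sB^{(k+1)}$ into $\sB^{(k)}$. The corresponding itinerary under $S$ is $A_kQ_k^{j_k}$.

If $j_k=t_k$, then $a_{k+1}$ is sent to $a_k$. Before it arrives, its $S_k$-orbit visits only interior points of the four intervals of $S_k$, again by \eqref{eq:B}. So its $S$-orbit visits only interior points of floors of level $k$, and these are not endpoints of $S$. These pieces of orbit make up the backward orbit of $a_0$.

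If $j_k<t_k$, then the closure of the image of $\sB^{(k+1)}$ lies in the interior of $\sB^{(k)}$. So the floors $S^{|P_k|}\sB^{(k)}$ decrease to a point $\xi$ that is interior to all of them. Its backward orbit again visits only interior points of floors.

In both cases the past is $z$. For each $k$, the backward orbit passes through all floors of level $k+1$ that correspond to the word $A_{k+1}$. By \eqref{eq:words}, it then meets every floor of level $k$. Thus it is dense, and in particular it does not return to $\xi$.
\end{proof}

\begin{lem}\label{lem:suffix}
Every nonempty suffix $u$ of $z$ satisfies
\[
f(u)\le2\eta+\sup_{k\ge1}\frac{2|D_k|}{2|D_k|+|P_k|}.
\]
\end{lem}
\begin{proof}
The word $P_1$ contains no $\sC$. So assume that $u=u'P_k$, where $k\ge1$ and $u'$ is a suffix of $A_kQ_k^{j_k}$. Then $u'=u''Q_k^i$, where $u''$ is a suffix of $A_k$ or of $Q_k$. Both of these words have the form $A_{k-1}Q_{k-1}^{i'}D_k$.

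Delete from $u''$ the part that lies in the final $D_k$. Delete also the incomplete copy of $A_{k-1}$ or $Q_{k-1}$ at its start, if there is one. We have deleted $r\le2|D_k|$ letters, and $|u|\ge r+|P_k|$. What remains of $u$ is a concatenation of words $A_l$ and $Q_l$. By Lemma \ref{lem:freq}, $f(u)\le2\eta+r/(r+|P_k|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $\eta=\eps/3$, $j_k=t_k$ and $\xi=a_0$. Put $p=S(\xi-)$ and $q=S\xi$, so that $[p,q)=S\sC$. Both $p$ and $q$ are images of endpoints, so neither equals any $\xi_j=S\xi_{j+1}$. Define $T$ by \eqref{eq:T}. By Proposition \ref{prop:blow}(iii), it is affine with slope $\beta$ on each of the three intervals
\[
\hat I_{\sA}\cup J_0\cup\hat I_{\sB},\qquad\hat I_{\sC},\qquad\hat I_{\sD}.
\]
Its coding space $X_T$ is the image of $\tilde X$ under the code that identifies $\sA$, $*$ and $\sB$. Let $Y$ be the image of $Y_z$.

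We check that $T$ is exact. If $z_{-j}=\sC$, then $\xi_{j-1}\in[p,q)$, so $TJ_0\supseteq J_{j-1}$ and $T^jJ_0\supseteq J_0$. The block $\sC\sC$ occurs in $z$, so this holds for two consecutive values of $j$. Hence $T^nJ_0\supseteq J_0$ for all large $n$. Each of the words $A_2,B_2,C_2,D_2$ contains $\sC$, so $\bigcup_{i=1}^RS^i\sC=I$ for some $R$. By Proposition \ref{prop:blow}(i), for large $n$ we get
\[
T^nJ_0\supseteq\bigcup_{i=1}^RT^iJ_0\supseteq\bigcup_{i=1}^R\theta^{-1}S^i\sC=I .
\]
Exactness now follows from Proposition \ref{prop:blow}(ii).

Next we examine $Y$. Every block of $z$ occurs in some $B_k$, hence in $A_{k+1}$, and hence in all four words of level $k+2$. Apart from a finite suffix, $z$ is a concatenation of these four words. So $Y_z$ and $Y$ are minimal. They have zero entropy, because the blocks of $z$ are itineraries of $S$.

The words $C_k$ and $Q_k$ occur in $Y_z$, and their lengths tend to infinity. Take limits of the corresponding empirical measures and pass to ergodic components. By Lemma \ref{lem:freq}, we obtain ergodic measures $\mu,\mu'$ on $Y$ with $\mu[\sC]\ge1-\eta$ and $\mu'[\sC]\le2\eta$. This proves (2). A minimal shift with two invariant measures has no periodic points.

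Finally, $|P_k|\ge t_{k-1}\ge|D_k|/\eta_{k-1}$ for $k\geq1$. So Lemma \ref{lem:suffix} gives $f(u)\le3\eta=\eps$ for every nonempty suffix $u$ of $z$. Let $\nu$ be an ergodic measure on $X_T$ that is not carried by $Y$. It is the image of an ergodic measure on $\tilde X$, which must be of type (b). Counting the letter $\sC$ in a generic point gives $\nu[\sC]\le\eps$. This proves (1).
\end{proof}

\begin{rem}
The conclusion also holds on the interval itself. The measure $\mu$ has no atoms, so $\pi_*\mu$ is an ergodic $T$-invariant measure with $\pi_*\mu(Z(\sC))\ge1-\eps$. The branches of $T$ are increasing and half-open, so the itinerary of every point belongs to $X_T$. Thus every periodic measure of $T$ gives the open interval $Z(\sC)$ mass at most $\eps$. The same is then true of every weak$^*$ limit of such measures on $[0,1]$.
\end{rem}

\begin{rem}\label{rem:notapproach}
By Corollary \ref{cor:equiv}, ergodic measures are not dense in $\Ms(X_T)$. It is shown in \cite[Section 4]{KKK} that every limit of transitive sofic shifts in the Hausdorff $\dbar$ pseudometric has entropy-dense ergodic measures. So the mixing shift space $X_T$ is not such a limit, in contrast with all $\beta$-shifts.
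\end{rem}

\section{Equilibrium states and large deviations}\label{sec:appl}

An \emph{equilibrium state} of a continuous function $\varphi$ on $X_T$ is a measure that maximises $h(\nu)+\int\varphi\,d\nu$ over $\Ms(X_T)$.

\begin{thm}\label{thm:phase}
Let $T$ and $Y$ be as in Theorem \ref{thm:three}, and let $\varphi=1_{[\sC]}$. There is $t_c>0$ with the following properties. For $t>t_c$, all equilibrium states of $t\varphi$ are carried by $Y$, and so have zero entropy. The potential $t_c\varphi$ has an equilibrium state of zero entropy and another of positive entropy. The same holds for $\varphi=\psi\circ\pi$, where $\psi$ is a suitable polynomial on $[0,1]$.
\end{thm}
\begin{proof}
Let $\mathcal P=\{\nu\in\Ms(X_T):\nu[\sC]\le\eps\}$. This set is compact and convex, and every ergodic measure lies in $\mathcal P\cup\Ms(Y)$. For $\varphi=1_{[\sC]}$ we have
\begin{equation}\label{eq:sep}
\gamma:=\max_{\nu\in\Ms(Y)}\int\varphi\,d\nu>\max_{\nu\in\mathcal P}\int\varphi\,d\nu .
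\end{equation}
The measure $\mu$ has no atoms, so it is the only measure with image $\pi_*\mu$. Hence $\pi_*\mu\notin\pi_*\mathcal P$. The Hahn--Banach and Weierstrass theorems give a polynomial $\psi$ such that $\psi\circ\pi$ also satisfies \eqref{eq:sep}.

Assume \eqref{eq:sep}. For $t\ge0$ let $P(t)=\max_{\nu\in\mathcal P}(h(\nu)+t\int\varphi\,d\nu)$. The maximum over all of $\Ms(X_T)$ is $\max(P(t),t\gamma)$. By \eqref{eq:sep}, the continuous function $P(t)-t\gamma$ decreases strictly to $-\infty$. It is positive at $0$, because $X_T$ has positive entropy and $Y$ does not. Let $t_c$ be its zero.

For $t>t_c$, no ergodic equilibrium state lies in $\mathcal P$. So all equilibrium states are carried by $Y$. At $t_c$, both $\Ms(Y)$ and $\mathcal P$ contain an equilibrium state. If $\nu$ is the one in $\mathcal P$, then $h(\nu)=t_c(\gamma-\int\varphi\,d\nu)>0$.
\end{proof}

Real random variables $f_n$ satisfy a \emph{large deviation principle} if there is a function $\Lambda\colon\mathbb R\to[0,\infty]$ such that
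\[
\limsup_{n\to\infty}\tfrac1n\log\mathbb P(f_n\in E)\le-\inf_E\Lambda,\qquad
\liminf_{n\to\infty}\tfrac1n\log\mathbb P(f_n\in G)\ge-\inf_G\Lambda
\]
for all closed sets $E$ and open sets $G$. When $E\subseteq G$, the upper limit for $E$ then cannot exceed the lower limit for $G$.

\begin{thm}\label{thm:ldp}
There is an exact map $T$ with six affine branches of the same slope $\beta>1$, and a branch $U$, such that the frequencies $f_n=\frac1n\sum_{i<n}1_U\circ T^i$ satisfy
\[
\limsup_{n\to\infty}\tfrac1n\log\Leb\{f_n\ge0.9\}>-\infty,\qquad
\liminf_{n\to\infty}\tfrac1n\log\Leb\{f_n>0.7\}=-\infty .
\]
In particular, they satisfy no large deviation principle.
\end{thm}
\begin{proof}
Take the exchange $S$ of Section \ref{sec:three} with $\eta=1/20$. Let $j_k$ be the least integer with $j_k|Q_k|\ge2|D_{k+1}|$. By \eqref{eq:growth}, $2/\eta_k\le j_k\le|D_{k+1}|<t_k$. Since $|P_k|<|Q_k|$, we also have
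\[
2|D_{k+1}|\le|P_{k+1}|\le2|D_{k+1}|+2|A_kQ_k|\le3|D_{k+1}|.
\]
By Lemma \ref{lem:suffix}, every nonempty suffix $u$ of $z$ has $f(u)\le0.6$.

Let $\xi$ be given by Lemma \ref{lem:past}, and define $T$ by \eqref{eq:T} with $p=0$ and $q=1$. This map is exact. Its branches are $J_0$ and five intervals $\hat I_a$. Put $U=\hat I_{\sC}$.

Let $k\ge1$ and $n=|D_k|$. The word $D_kP_k$ is a suffix of $z$, of length $j\le4n$. So the itineraries of the points of $J_j$ begin with $D_k$, and $f_n\ge0.95$ on $J_j$ by Lemma \ref{lem:freq}. As $|J_j|\ge(1-\beta^{-1})\beta^{-4n}$, the first assertion follows.

Now let $n=\lfloor\sqrt{j_k}\rfloor|Q_k|$ and $R=j_k|Q_k|-n$. Suppose that $T^ny\in J_j$ with $j\le R$. By Proposition \ref{prop:blow}(i), the first $n$ letters of the itinerary of $y$ form a concatenation of words $u*$, with $u$ a suffix of $z$, followed by a word $w=z_{-j-|w|}\ldots z_{-j-1}$. The word $w$ occurs in $Q_k^{j_k}P_k$, which is a prefix of $Q_k^\infty$. So $w$ contains at most $2\eta|w|+2|Q_k|$ letters $\sC$. Therefore, for large $k$,
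\[
f_n(y)\le0.6+2/\lfloor\sqrt{j_k}\rfloor<0.7 .
\]
It follows that $\{f_n>0.7\}\subseteq T^{-n}(K\cup\bigcup_{j>R}J_j)$. This set has Lebesgue measure at most $6^n\beta^{-R}$. Since $R/n\to\infty$ as $k\to\infty$, the second assertion follows.
\end{proof}

\begin{rem}
Theorem \ref{thm:ldp} remains true for any measure whose density is bounded away from $0$ and $\infty$. For an exact map of constant slope, the unique measure of maximal entropy is the absolutely continuous invariant measure. Its density has bounded variation \cite{HK}, and exactness makes it bounded away from $0$. The function $1_{[\sC]}$ is continuous on $X_T$. So, by the contraction principle, the level-2 large deviation principle on $X_T$ fails for the measure of maximal entropy.
\end{rem}

\end{document}
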